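\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}

\newcommand{\NN}{{\mathcal N}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}[1]{\operatorname{Tr}\left(#1\right)}
\newcommand{\half}{\frac12}

\title{Global Feedback Stabilization of Quantum Systems\\ with QND Measurements in Arbitrary Dimension}
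\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study discrete-time quantum systems in which Quantum Non-Demolition (QND) measurements alternate with a unitary evolution driven by a scalar control. In finite dimension, Amini, Rouchon and Mirrahimi proved that any pointer state can be stabilized if the measurement distinguishes the pointer states and the graph of the Hamiltonian is connected. We extend this to infinite dimension, with a possibly unbounded Hamiltonian. A state feedback of arbitrarily small amplitude drives every initial density operator to the target, almost surely and in trace norm. No further hypothesis is needed for measurements with two outcomes. In general it suffices that the sets of outcomes possible at the pointer states be nested, with finitely many exceptions. This condition on the sets is optimal, and stabilization can be impossible with three outcomes. For injective Kraus operators and initial states, no small control has a better Lyapunov exponent than our feedback. The results apply to the photon box without truncation.
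\end{abstract}

\section{Introduction}

Repeated Quantum Non-Demolition (QND) measurements make a quantum system collapse onto a random element of a fixed basis, called a pointer state. Feedback can be used to select this state~\cite{MvH,Dots}, as was done experimentally for the photon-number states of a cavity~\cite{Sayrin}. Amini, Rouchon and Mirrahimi~\cite{ARM} gave a general theorem in finite dimension: if the pointer states have distinct measurement statistics and the graph of the control Hamiltonian is connected, then a feedback of arbitrarily small amplitude gives almost sure convergence to any chosen pointer state. Delays and detection errors were treated in~\cite{A13}. Exponential convergence was later obtained in continuous time~\cite{LAM,CSR} and, for invariant subspaces of general measurements, in discrete time~\cite{ABP}; see the review~\cite{Rev}. All these theorems concern finite-dimensional systems.

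The extension to infinite dimension is proposed at the end of~\cite{ARM}. The main obstacle is that trajectories can escape to infinity. The closest result we know is due to Somaraju, Mirrahimi and Rouchon~\cite{SMR1,SMR2} and concerns the photon box. Given $\epsilon>0$ and a bound on the initial value of an unbounded Lyapunov function, they find a feedback for which every limit law of the state gives mass at least $1-\epsilon$ to the target. Almost sure convergence is proved in~\cite{Silveira} for a different actuator, based on single-photon corrections, and for initial states with finite photon-number support.

This paper obtains almost sure convergence from every initial state, for a general system with countably many pointer states. With two measurement outcomes, the hypotheses of~\cite{ARM} suffice in any dimension, even when the random walk on the graph of the Hamiltonian is transient. The same holds for any finite number of outcomes if the Kraus operators have finite-dimensional kernels. It does not hold in full generality, and we determine exactly which patterns of zeros in the Kraus operators can be allowed. The new ingredient is that a weak measurement lets a single scalar control move the system along a \emph{chosen} edge of the graph.

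Section~\ref{sec:model} presents the model. Section~\ref{sec:open} shows that the open-loop collapse survives summable perturbations. In Section~\ref{sec:closed} we design the feedback and prove the main result, Theorem~\ref{thm:main}. Section~\ref{sec:limits} shows that its hypothesis and its rate are optimal (Theorems~\ref{thm:counter} and~\ref{thm:rate}). Section~\ref{sec:box} gives an explicit feedback for the untruncated photon box.

\section{The controlled Markov model}\label{sec:model}

Let $\NN$ be a finite or countable set with at least two elements, and let $(\ket n)_{n\in\NN}$ be the canonical basis of $\ell^2(\NN)$. We write $\DD$ for the set of density operators on $\ell^2(\NN)$, $\|\cdot\|_1$ for the trace norm and the $\ell^1$ norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The measurement has finitely many outcomes $\mu\in\{1,\dots,m\}$, with Kraus operators satisfying $\sum_\mu M_\mu^\dag M_\mu=I$. The control acts through $U_u=e^{-\ii uH}$, where $H$ is self-adjoint and possibly unbounded. Set
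\[
p_\mu(\rho)=\tr{M_\mu\rho M_\mu^\dag},\qquad
\MM_\mu(\rho)=\frac{M_\mu\rho M_\mu^\dag}{p_\mu(\rho)},\qquad
\UU_u(\rho)=U_u\rho U_u^\dag .
\]
The dynamics is
\begin{equation}\label{eq:dyn}
\rho_{k+\half}=\MM_{\mu_k}(\rho_k),\qquad \rho_{k+1}=\UU_{u_k}(\rho_{k+\half}),
\end{equation}
where, given the past, $\mu_k=\mu$ with probability $p_\mu(\rho_k)$. We fix $\bar u>0$. A \emph{strategy} gives each $u_k\in[-\bar u,\bar u]$ as a function of $\mu_0,\dots,\mu_k$. Once $\rho_0$ is fixed, a state feedback $u_k=K(\rho_{k+\half})$ with $|K|\le\bar u$ is a strategy.

The following three assumptions hold throughout. For finite $\NN$ they are those of~\cite{ARM}.

\begin{ass}\label{ass:diag}
The Kraus operators are diagonal: $M_\mu=\sum_n c_{\mu,n}\proj n$.
\end{ass}

\begin{ass}\label{ass:dist}
The probability vectors $p_n=(p_{\mu,n})_{1\le\mu\le m}$, where $p_{\mu,n}=|c_{\mu,n}|^2$, are pairwise distinct.
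\end{ass}

\begin{ass}\label{ass:conn}
Every $\ket n$ lies in the domain of $H$. The graph $G^H$ on $\NN$, in which $l\ne n$ are adjacent when $\bra lH\ket n\neq0$, is connected.
\end{ass}

Vertices of $G^H$ may have infinite degree. The \emph{populations} of $\rho$ are $x_n(\rho)=\bra n\rho\ket n$, and $x(\rho)\in\ell^1(\NN)$ is the vector they form. Assumption~\ref{ass:diag} gives Bayes' rule
\begin{equation}\label{eq:bayes}
p_\mu(\rho)\,x_n(\MM_\mu(\rho))=p_{\mu,n}\,x_n(\rho),
\end{equation}
so a measurement preserves the populations on average. Since $\|\rho-\proj n\|_1\le2\sqrt{1-x_n(\rho)}$, convergence to $\proj n$ in trace norm is equivalent to $x_n\to1$. Finally,
\[
S_n=\{\mu: c_{\mu,n}\neq0\}
\]
denotes the set of outcomes that are possible at the pointer state $\ket n$.

\section{Convergence of the perturbed open-loop dynamics}\label{sec:open}

For $u\equiv0$ the next theorem is the well-known collapse; see~\cite{ARM,BB}, and~\cite{BCFFS} for general spectra. We need a version that tolerates controls. Let
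\[
\Delta_k=x(\rho_{k+1})-x(\rho_{k+\half})
\]
be the change of populations caused by $u_k$.

\begin{thm}\label{thm:open}
Consider any strategy and any $\rho_0\in\DD$.
\begin{itemize}
\item If $\EE\sum_k\|\Delta_k\|_1<\infty$, there is a random $\xi\in\NN$ such that $\rho_k$ and $\rho_{k+\half}$ converge almost surely to $\proj\xi$.
\item Almost surely on the event $\{\rho_k\to\proj n\}$, each outcome $\mu$ has asymptotic frequency $p_{\mu,n}$.
\end{itemize}
\end{thm}

\begin{proof}
By~\eqref{eq:bayes}, $x_n(\rho_k)-\sum_{t<k}\Delta_t(n)$ is a martingale, and it is bounded in $L^1$. Hence $x_n(\rho_k)$ and $x_n(\rho_{k+\half})$ have a common almost sure limit $x_n^\infty$, and
$\EE x_n^\infty=x_n(\rho_0)+\EE\sum_t\Delta_t(n)$. Summing over $n$ gives $\EE\sum_nx_n^\infty=1$. Since $\sum_nx_n^\infty\le1$, this sum equals $1$ almost surely. So the convergence holds in $\ell^1$, and $p_\mu(\rho_k)$ tends to $p_\mu^\infty=\sum_np_{\mu,n}x_n^\infty$. By~\eqref{eq:bayes} again,
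\[
\EE\big|x_n(\rho_{k+\half})-x_n(\rho_k)\big|=\EE\sum_\mu x_n(\rho_k)\,\big|p_{\mu,n}-p_\mu(\rho_k)\big| .
\]
The left side tends to $0$. Thus $p_{\mu,n}=p_\mu^\infty$ for all $\mu$ whenever $x_n^\infty>0$. By Assumption~\ref{ass:dist}, only one $x_n^\infty$ is positive.

The second item is the strong law of large numbers for the bounded martingale differences $\one_{\{\mu_k=\mu\}}-p_\mu(\rho_k)$.
\end{proof}

\section{Stabilization in closed loop}\label{sec:closed}

\subsection{Principle of the design}

Fix a target $\bar n\in\NN$. For each $n$, define the vector $b^n\perp\ket n$, the number $v_n$ and the probability $w_n$ by
\[
b^n_l=-\ii\bra lH\ket n\quad(l\neq n),\qquad v_n=\|b^n\|^2>0,\qquad w_n(l)=|b^n_l|^2/v_n .
\]
A small control $u$ applied at $\ket n$ spreads a population of about $v_nu^2$ according to $w_n$. The Lyapunov function of~\cite{ARM} is built from $W=\sum\sigma_nx_n$, with $\sigma$ subharmonic off $\bar n$ for the random walk with transitions $w_n$. To confine trajectories in infinite dimension, one would like $\sigma_n\to-\infty$, as in~\cite{SMR2} (up to sign). No such $\sigma$ exists when the walk is transient.

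We therefore combine two actions. A \emph{seed} is a tiny constant control, applied very close to $\proj n$. It gives every neighbor a small amplitude, and it may decrease $W$. The measurement then makes these amplitudes fluctuate. Whenever the amplitude of a chosen neighbor $j$ dominates the others and has a suitable phase, we apply a \emph{pump}, a control proportional to that amplitude. To first order, a pump feeds only $j$. We show that if $S_j\subset S_n$, the pumps following a small seed repay its cost many times over. The walk can thus be replaced at $n$ by a deterministic step to $j$, and we solve the Laplace equation for the modified walk.

Each action has antecedents. A constant kick and a term proportional to a coherence are used in~\cite{MvH,Dots}, and the feedback of~\cite{CSR} acts only near the unwanted pointer states. The weights in Lemma~\ref{lem:weights} adapt the Laplacian inversion of~\cite{ARM}.

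\subsection{Routings and Laplace equation}

Let $\delta_n$ be the unit mass at $n$. A \emph{routing} on a subset of $\NN\setminus\{\bar n\}$ assigns to each of its vertices $n$ a probability $\pi_n$ of one of two kinds:
\begin{itemize}
\item $\pi_n=w_n$, in which case $n$ is called \emph{diffusive};
\item $\pi_n=\delta_j$ for a neighbor $j=j(n)$ with $S_j\subset S_n$, in which case $n$ is called \emph{directed}.
\end{itemize}
A routing on $\NN\setminus\{\bar n\}$ is \emph{proper} if the Markov chain with transitions $\pi_n$ reaches $\bar n$ almost surely from every vertex.

\begin{lem}\label{lem:routing}
A proper routing exists under either of the following conditions.
\begin{itemize}
\item[(a)] There is a finite set $N_0\subset\NN$ such that, for all adjacent $n,l\notin N_0$, one of $S_n,S_l$ contains the other.
\item[(b)] The random walk with transitions $w_n$ is recurrent.
\end{itemize}
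Condition (a) holds if every $M_\mu$ has a finite-dimensional kernel, and in particular if $\NN$ is finite or $m=2$.
\end{lem}

\begin{proof}
If the kernels are finite-dimensional, then $S_n=\{1,\dots,m\}$ for all but finitely many $n$. If $m=2$, Assumption~\ref{ass:dist} shows that each kernel has dimension at most one. Under (b), make every vertex diffusive.

Assume (a), and enlarge $N_0$ so that it is finite, connected and contains $\bar n$. For $A\supset N_0$, an \emph{extension} of $A$ is a set $B\supset A$ together with a routing on $B\setminus A$ whose chain, from every vertex of $B\setminus A$, almost surely reaches $A$ without leaving $B$. Order extensions by restriction. An increasing union of extensions is an extension, so maximal extensions exist by Zorn's lemma. We claim that they all equal $\NN$.

Otherwise, by connectedness, there are triples $(A,B,n)$ where $B$ is a maximal extension of $A$ and $n\notin B$ has a neighbor in $B$. Choose one with $|S_n|$ minimal, and let $B'$ be a maximal extension of $B\cup\{n\}$. Suppose that a neighbor $l$ of $n$ lies outside $B'$. Then $|S_l|\ge|S_n|$ by minimality, so $S_n\subset S_l$ by (a). Setting $\pi_l=\delta_n$ would enlarge $B'$, which is impossible. Hence $w_n(B')=1$, and also $w_n(B)>0$. Now set $\pi_n=w_n$ and join the routings of $B$ and $B'$. From $B'$ the chain reaches $B\cup\{n\}$, and after each visit to $n$ it enters $B$ with probability $w_n(B)$. So it reaches $B$, and then $A$, almost surely. This contradicts the maximality of $B$ and proves the claim.

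Take a maximal extension of $N_0$, and make the vertices of $N_0\setminus\{\bar n\}$ diffusive. The chain keeps returning to $N_0$ until it hits $\bar n$. From $N_0$ it reaches $\bar n$ within $|N_0|$ steps with probability bounded below, so the routing is proper.
\end{proof}

When all the $S_n$ are equal, one can simply direct each vertex along a shortest path to $\bar n$.

From now on in this section we fix a proper routing and denote its chain by $(Y_t)$. For $n\ne\bar n$, let $g_n\in[1,\infty)$ be the expected number of visits to $n$ before $\bar n$ is hit, starting from $n$. Choose numbers $\lambda_n>0$ such that
\begin{equation}\label{eq:lambda}
\sum_{n\neq\bar n}\lambda_ng_n\le\tfrac18 .
\end{equation}

\begin{lem}\label{lem:weights}
For every $\rho_0\in\DD$ there are a finite nonempty set $\Lambda\subset\NN\setminus\{\bar n\}$ and weights $\sigma_n\in[-1,1]$, vanishing outside $\Lambda\cup\{\bar n\}$, such that
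\begin{equation}\label{eq:laplace}
\sum_l\pi_n(l)\sigma_l-\sigma_n=\lambda_n\quad(n\in\Lambda),\qquad \sum_n\sigma_nx_n(\rho_0)\ge\tfrac34 .
\end{equation}
\end{lem}

\begin{proof}
For finite $\Lambda$, let $T$ be the first $t\ge0$ with $Y_t\notin\Lambda$, and set
\[
\sigma_n=\PP(Y_T=\bar n\mid Y_0=n)-\EE\Big(\sum_{t<T}\lambda_{Y_t}\,\Big|\,Y_0=n\Big).
\]
The equation in~\eqref{eq:laplace} is the Markov property. From any start, the expected number of visits to $l$ before $T$ is at most $g_l$, so the expectation above lies in $[0,\frac18]$. The probability above increases to $1$ as $\Lambda$ increases to $\NN\setminus\{\bar n\}$. The inequality in~\eqref{eq:laplace} therefore holds for $\Lambda$ large enough.
\end{proof}

\subsection{Seeds and pumps}

Fix $n\neq\bar n$ and write $b=b^n$. For $0<\eta\le\frac12$, the \emph{seed set} is
\[
\cA_n(\eta)=\{\rho:\ x_n(\rho)\ge1-\eta^4\}.
\]
If $n$ is directed, write $j=j(n)$ and $h_n=|b_j|>0$, and set
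\[
s_n(\rho)=\re\big(\overline{b_j}\,\bra j\rho\ket n\big)/h_n,\qquad y_n(\rho)=1-x_n(\rho)-x_j(\rho).
\]
For $\kappa>0$, the \emph{pump set} is
\[
\cB_n(\kappa)=\big\{\rho:\ s_n(\rho)^2>\tfrac12x_j(\rho),\quad y_n(\rho)\le\kappa^2x_j(\rho)\big\}.
\]
Since $s_n^2\le x_nx_j$, both $\cA_n(\eta)$ and $\cB_n(\kappa)$ are contained in $\{x_n>\frac12\}$.

\begin{lem}\label{lem:step}
If $\eta$ is small enough, then for all $\rho\in\cA_n(\eta)$,
\begin{equation}\label{eq:seed}
\big\|x(\UU_\eta(\rho))-x(\rho)-v_n\eta^2(w_n-\delta_n)\big\|_1\le\tfrac12\lambda_nv_n\eta^2 .
\end{equation}
If $n$ is directed and $\kappa$ is small enough, then for all $\rho\in\cB_n(\kappa)$, with $s=s_n(\rho)$,
\begin{equation}\label{eq:pump}
\big\|x(\UU_{\kappa s}(\rho))-x(\rho)-2\kappa h_ns^2(\delta_j-\delta_n)\big\|_1\le\lambda_n\kappa h_ns^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $\rho=XX^\dag$ and $X_l=\bra lX$, so that $x_l=\|X_l\|^2$. Primes denote values after the control. In both inequalities the vector on the left has zero sum, so its $n$-th coordinate is bounded by the $\ell^1$ norm of the others.

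Let $\rho\in\cA_n(\eta)$ and $R=I-\proj n$. Since $\|RX\|_2\le\eta^2$ and $\ket n$ is in the domain of $H$,
\[
\|RU_\eta X-\eta\,bX_n\|_2\le\varepsilon,\qquad\text{where}\quad\varepsilon=\|RU_\eta\ket n-\eta b\|+\eta^2=o(\eta).
\]
By the Cauchy--Schwarz inequality,
$\sum_{l\neq n}\big|x_l'-\eta^2|b_l|^2x_n\big|\le\varepsilon(2\eta\sqrt{v_n}+\varepsilon)$. The left side of~\eqref{eq:seed} is thus at most
\begin{equation}\label{eq:seederr}
2\big(\varepsilon(2\eta\sqrt{v_n}+\varepsilon)+\eta^4+v_n\eta^6\big)=o(\eta^2).
\end{equation}

Now let $\rho\in\cB_n(\kappa)$, $u=\kappa s$, $y=y_n(\rho)$ and $Q=I-\proj n-\proj j$. Both $|u|$ and $\sqrt y$ are at most $\kappa\sqrt{x_j}$. The estimates below hold as $\kappa\to0$, uniformly in $\rho$. As $\|(U_{\pm u}-I)\ket l\|\le|u|\,\|H\ket l\|$, we have
\[
\sqrt{y'}=\|QU_uX\|_2\le\sqrt y+O(|u|),\qquad\text{so}\qquad
\sum_{l\neq n,j}|x_l'-x_l|\le y+y'=O(\kappa^2x_j).
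\]
Moreover $\bra jU_uX=\alpha X_j+\beta X_n+\bra jU_uQX$, where
\[
\alpha=1+O(u),\qquad|\alpha|^2=1+O(u^2),\qquad\beta=ub_j+o(u),
\]
and the last term has norm $O(|u|\sqrt y)=O(\kappa^2x_j)$. Hence
\[
x_j'=x_j+2\re\big(\bar\alpha\beta\bra n\rho\ket j\big)+O(\kappa^2x_j)=x_j+2\kappa h_ns^2+o(\kappa)\,x_j .
\]
Since $x_j<2s^2$, the left side of~\eqref{eq:pump} is $o(\kappa)s^2$.
\end{proof}

Next we measure the return on one seed at a directed vertex $n$. Fix $\kappa$ satisfying~\eqref{eq:pump}, so that pumps increase $x_j$. Given $\rho\in\cA_n(\eta)$, run~\eqref{eq:dyn} from $\rho_0=\UU_\eta(\rho)$ with the feedback $\kappa s_n\one_{\cB_n(\kappa)}$. Let $\zeta$ be the first $k\geq0$ such that
\[
k\ge1/\eta,\qquad\text{or}\quad\mu_k\notin S_j,\qquad\text{or}\quad x_n(\rho_{k+\half})\notin\big(\tfrac12,\,1-\eta^4\big).
\]
We call the steps $0\le k<\zeta$ the \emph{burst} that follows the seed, and we set
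\[
J_n(\eta,\rho)=\EE\sum_{k<\zeta}x_j(\rho_{k+\half})\,\one_{\cB_n(\kappa)}(\rho_{k+\half}).
\]

\begin{lem}\label{lem:burst}
As $\eta\to0$, $J_n(\eta,\rho)/\eta^2\to\infty$ uniformly in $\rho\in\cA_n(\eta)$.
\end{lem}

\begin{proof}
It suffices to take $\eta_i\to0$ and $\rho^i\in\cA_n(\eta_i)$, and to prove that $J_n(\eta_i,\rho^i)/\eta_i^2\to\infty$ along a subsequence. After changing the phase of $\ket j$, we may assume $b_j=h_n$. Let $\widetilde\PP$ be the probability on $S_j^{\mathbb N}$ under which the outcomes are independent with law $p_j$.

\emph{Change of measure.} By~\eqref{eq:seed} with $\lambda_n$ replaced by an arbitrarily small number, $x_j(\rho_0)\sim h_n^2\eta_i^2$. Outcomes in $S_j$ keep $x_j$ positive and pumps increase it, so for large $i$ the trajectory is defined for every sequence in $S_j^{\mathbb N}$. By~\eqref{eq:bayes} and induction, every word $\mu_0,\dots,\mu_k$ in $S_j$ satisfies
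\[
\PP(\mu_0,\dots,\mu_k)\,x_j(\rho_{k+\half})\ge x_j(\rho_0)\prod_{t\le k}p_{\mu_t,j}.
\]
Therefore
\begin{equation}\label{eq:tilt}
J_n(\eta_i,\rho^i)\ge x_j(\rho_0)\ \widetilde\EE\big(\text{number of pumps before }\zeta\big).
\end{equation}
By a diagonal argument, we pass to a subsequence such that, for each finite word $\mu_0,\dots,\mu_k$ in $S_j$, the value of $\one_{\cB_n(\kappa)}(\rho_{k+\half})$ is eventually independent of $i$. Call this value $\chi_k$.

\emph{Linearization.} Say that a sequence of states $X_iX_i^\dag$ has \emph{profile} $z\perp\ket n$ if one can choose the $X_i$ and unit vectors $e_i$ so that
\[
\big\|X_i-(\ket n+\eta_iz)\bra{e_i}\big\|_2=o(\eta_i).
\]
Then, up to errors $o(1)$,
\begin{equation}\label{eq:profile}
\frac{x_j}{\eta_i^2}=|z_j|^2,\qquad\frac{y_n}{\eta_i^2}=\sum_{l\neq j}|z_l|^2,\qquad
\frac{s_n}{\eta_i}=\re z_j,\qquad\frac{1-x_n}{\eta_i^2}=\|z\|^2 .
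\end{equation}
The states $\rho^i$ have profile $0$. An outcome $\mu\in S_j\subset S_n$ changes the profile $z$ into $M_\mu z/c_{\mu,n}$. Controls $u_i=\eta_i(t+o(1))$ change it into $z+tb$. Indeed,
\[
U_{u}\ket n=e^{-\ii u\bra nH\ket n}(\ket n+ub)+o(u),
\]
while $U_{u_i}z\to z$, and the phase is absorbed in $e_i$.

By induction, the states along each finite word have profiles. The profile starts at $b$, is multiplied by $M_{\mu_k}/c_{\mu_k,n}$ at step $k$, and then receives the increment $\chi_k\kappa(\re z_j)b$. This increment multiplies $\re z_j$ by $1+\chi_k\kappa h_n$ and leaves $\im z_j$ unchanged. Thus $z_j$ never vanishes. By~\eqref{eq:profile}, $\zeta\to\infty$ as $i\to\infty$ for every sequence in $S_j^{\mathbb N}$.

\emph{Infinitely many pumps.} By~\eqref{eq:profile}, $\chi_k=1$ whenever the profile just after measurement $k$ satisfies
\begin{equation}\label{eq:strict}
(\re z_j)^2>\tfrac12|z_j|^2\qquad\text{and}\qquad\sum_{l\neq j}|z_l|^2<\kappa^2|z_j|^2 .
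\end{equation}
Conversely, $\chi_k=1$ implies $(\re z_j)^2\ge\frac12|z_j|^2$, and the pump makes this inequality strict. It is also strict for the initial profile $b$. Start just after the seed, or just after a step with $\chi_k=1$. By Lemma~\ref{lem:app} of the Appendix, the profile evolving under the measurements alone satisfies~\eqref{eq:strict} at some later time, $\widetilde\PP$-almost surely. So a further step with $\chi_k=1$ must occur. It follows that $\sum_k\chi_k=\infty$, $\widetilde\PP$-almost surely. By Fatou's lemma the expectation in~\eqref{eq:tilt} tends to infinity.
\end{proof}

\subsection{The stabilizing feedback}

We choose the parameters separately at each vertex $n\neq\bar n$. If $n$ is directed, first take $\kappa_n\in(0,\bar u]$ satisfying~\eqref{eq:pump}. Then, in all cases, take $0<\eta_n\le\min(\bar u,\frac12)$ satisfying~\eqref{eq:seed}. If $n$ is directed, Lemma~\ref{lem:burst} allows us to require also that
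\begin{equation}\label{eq:repay}
\tfrac12\lambda_n\kappa_nh_n\,J_n(\eta_n,\rho)\ge6v_n\eta_n^2\qquad\text{for all }\rho\in\cA_n(\eta_n).
\end{equation}
Define
\begin{equation}\label{eq:K}
K(\rho)=\begin{cases}
\eta_n&\text{if }\rho\in\cA_n(\eta_n)\text{ for some }n\neq\bar n,\\
\kappa_ns_n(\rho)&\text{if }\rho\in\cB_n(\kappa_n)\setminus\cA_n(\eta_n)\text{ for some directed }n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The sets $\{x_n>\frac12\}$ are disjoint, so $K$ is well defined, and it vanishes on $\{x_{\bar n}\ge\frac12\}$. Moreover $|K|\le\bar u$. The rate of convergence involves the relative entropies
\[
D_l=\sum_{\mu\in S_{\bar n}}p_{\mu,\bar n}\log\frac{p_{\mu,\bar n}}{p_{\mu,l}},\qquad D_*=\inf_{l\neq\bar n}D_l\in[0,\infty].
\]

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:diag}--\ref{ass:conn}, let $\bar n\in\NN$ and $\bar u>0$. Suppose that condition (a) or (b) of Lemma~\ref{lem:routing} holds (for instance $m=2$), or more generally that a proper routing exists. Then, for every $\rho_0\in\DD$, the closed loop $u_k=K(\rho_{k+\half})$ has the following properties.
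\begin{itemize}
\item[(i)] Almost surely, $\|\rho_k-\proj{\bar n}\|_1\to0$ and $u_k=0$ for all large $k$.
\item[(ii)] For $0<r\le\frac12$, \ $\PP\big(\sup_k(1-x_{\bar n}(\rho_k))>r\big)\le(1-x_{\bar n}(\rho_0))/r$.
\item[(iii)] Almost surely, $\limsup_k\frac1k\log(1-x_{\bar n}(\rho_k))\le-D_*$.
\end{itemize}
\end{thm}

\begin{proof}
Take $\Lambda$ and $\sigma$ from Lemma~\ref{lem:weights} and let $W=\sum_n\sigma_nx_n$. They depend on $\rho_0$, but $K$ does not. Let $\tau$ be the first $k$ such that $x_l(\rho_{k+\half})>\frac12$ for some $l\notin\Lambda\cup\{\bar n\}$. In Steps 1--3 we set $u_k=0$ for $k\ge\tau$, so that seeds and pumps occur only at vertices of $\Lambda$.

\emph{Step 1: effect of one action.} Let $d_k=W(\rho_{k+1})-W(\rho_{k+\half})$. We use~\eqref{eq:laplace}, \eqref{eq:seed}, \eqref{eq:pump} and $|\sigma_l|\le1$.
\begin{itemize}
\item A seed at a diffusive vertex $n$ has $d_k\ge\frac12\lambda_nv_n\eta_n^2$ and $\|\Delta_k\|_1\le6d_k/\lambda_n$.
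\item A pump at $n$ has $d_k\ge\lambda_n\kappa_nh_ns_n^2\ge\frac12\lambda_n\kappa_nh_nx_{j(n)}$, evaluated at $\rho_{k+\half}$, and $\|\Delta_k\|_1\le6d_k/\lambda_n$.
\item A seed at a directed vertex $n$ has $|d_k|\le\|\Delta_k\|_1\le3v_n\eta_n^2$.
\end{itemize}
Set $(d_k^+,d_k^-)=(0,3v_n\eta_n^2)$ in the third case, and $(d_k^+,d_k^-)=(d_k,0)$ at all other steps. Since $\Lambda$ is finite, there is a constant $C$ such that
\begin{equation}\label{eq:dpm}
d_k^+\ge0,\qquad0\le d_k^-\le C,\qquad d_k\ge d_k^+-d_k^-,\qquad\|\Delta_k\|_1\le Cd_k^++d_k^- .
\end{equation}

\emph{Step 2: the pumps pay for the seeds.} Let $\Sigma_T^\pm=\EE\sum_{k<T}d_k^\pm$. Measurements preserve $W$ on average, so
\begin{equation}\label{eq:balance}
\Sigma_T^+-\Sigma_T^-\le\EE W(\rho_T)-W(\rho_0)\le2 .
\end{equation}
Consider a seed at a directed vertex $n$ at time $k$. During the burst that follows it, $\frac12<x_n<1-\eta_n^4$ after each measurement. So the burst contains no seed, $\tau$ does not occur in it, and the control is the one used to define $J_n$. In particular, different bursts are disjoint. By Step 1 and~\eqref{eq:repay}, the sum of the $d_t^+$ over the burst has conditional expectation at least $2d_k^-$. Bursts last at most $N=\max_{n\in\Lambda}\lceil1/\eta_n\rceil$ steps. Hence
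\[
2\Sigma_T^-\le\Sigma_{T+N}^+\le2+\Sigma_{T+N}^-\le2+\Sigma_T^-+CN .
\]
So $\Sigma_\infty^-$ and $\Sigma_\infty^+$ are finite, and $\Sigma_\infty^+\ge\Sigma_\infty^-$. By~\eqref{eq:dpm} and~\eqref{eq:balance},
\begin{equation}\label{eq:concl}
\EE\sum_k\|\Delta_k\|_1<\infty,\qquad\liminf_{T\to\infty}\EE W(\rho_T)\ge W(\rho_0)\ge\tfrac34 .
\end{equation}

\emph{Step 3: convergence with probability at least $\frac12$.} By Theorem~\ref{thm:open}, $\rho_k$ and $\rho_{k+\half}$ converge to some $\proj\xi$. A seed at $n$ has $\|\Delta_k\|_1\ge v_n\eta_n^2$ by~\eqref{eq:seed}, so there are finitely many seeds. On $\{\tau=\infty\}$ this excludes $\xi\in\Lambda$, and the definition of $\tau$ excludes $\xi\notin\Lambda\cup\{\bar n\}$. Thus $\xi=\bar n$ on this event. On $\{\tau<\infty\}$ we have $W(\rho_{\tau+\half})\le\frac12$, and $W$ is a bounded martingale from then on. By~\eqref{eq:concl},
\[
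\tfrac34\le\EE\sigma_\xi\le\PP(\tau=\infty)+\tfrac12\PP(\tau<\infty),
\]
that is, $\PP(\tau=\infty)\ge\frac12$. On $\{\tau=\infty\}$ the control was never modified.

\emph{Step 4: proof of (i) and (ii).} Let $\Omega$ be the event that the true closed loop converges to $\proj{\bar n}$. Step 3 applies to every initial state, so $\PP(\Omega\mid\mu_0,\dots,\mu_{k-1})\ge\frac12$ for all $k$ by the Markov property. By L\'evy's zero--one law these conditional probabilities tend to $\one_\Omega$. Hence $\PP(\Omega)=1$. A nonzero $u_k$ requires $x_n(\rho_{k+\half})>\frac12$ for some $n\neq\bar n$, so $x_{\bar n}(\rho_{k+\half})<\frac12$. Either $\mu_k\in S_{\bar n}$, and then~\eqref{eq:bayes} makes this impossible once $\rho_k$ is close to the target; or $\mu_k\notin S_{\bar n}$, and then $x_{\bar n}(\rho_{k+\half})=0$. The latter happens finitely often: the event in Step 3 also includes $u_k=0$ for all large $k$, because $\rho_{k+\half}\to\proj{\bar n}$ there, so the zero--one argument applies to $\Omega\cap\{u_k=0\text{ for all large }k\}$ as well. This proves (i).

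The control vanishes until the first time that $1-x_{\bar n}(\rho_{k+\half})>r$. Up to that measurement, $1-x_{\bar n}$ is a nonnegative martingale, and Doob's inequality gives (ii).

\emph{Step 5: proof of (iii).} Almost surely there is a time $k_0$ from which $u_k=0$ and $x_{\bar n}(\rho_k)\ge\frac12$. All later outcomes lie in $S_{\bar n}$, and~\eqref{eq:bayes} gives
\[
1-x_{\bar n}(\rho_k)\le\sup_{l\neq\bar n}\ \prod_{t=k_0}^{k-1}\frac{p_{\mu_t,l}}{p_{\mu_t,\bar n}} .
\]
Let $\mathsf h$ be the Shannon entropy of $p_{\bar n}$ and let $0<\epsilon<1$. By Theorem~\ref{thm:open}, the product of the denominators is $e^{-k\mathsf h+o(k)}$, and for large $k$ each $\mu\in S_{\bar n}$ appears at least $(1-\epsilon)kp_{\mu,\bar n}$ times. Since $p_{\mu,l}\le1$, the product of the numerators is at most $e^{-(1-\epsilon)k(D_*+\mathsf h)}$, for all $l\neq\bar n$ at once. Let $\epsilon\to0$.
\end{proof}

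As in finite dimension~\cite{A13}, the initial state need not be known.

\begin{cor}\label{cor:filter}
In Theorem~\ref{thm:main}, use instead $u_k=K(\hat\rho_{k+\half})$, where $\hat\rho_k$ is computed by~\eqref{eq:dyn} from the observed outcomes and from an injective $\hat\rho_0\in\DD$. Then $\rho_k\to\proj{\bar n}$ almost surely for every true initial state $\rho_0$.
\end{cor}

\begin{proof}
The strategy no longer depends on the true initial state $\rho$. The law $\PP_\rho$ of the outcomes is a positive linear function of $\rho$, continuous from the trace norm to total variation. The states dominated by a multiple of $\hat\rho_0$ are dense in $\DD$, so $\PP_{\rho_0}$ is absolutely continuous with respect to $\PP_{\hat\rho_0}$. Hence, $\PP_{\rho_0}$-almost surely, the control eventually vanishes and the outcome frequencies tend to $p_{\bar n}$. For each $k_0$, apply Theorem~\ref{thm:open} to the strategy switched off at time $k_0$. On the event that $u_k=0$ for $k\ge k_0$, the true state converges to some $\proj\xi$ with $p_\xi=p_{\bar n}$, so $\xi=\bar n$.
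\end{proof}

\section{Optimality of the hypothesis and of the rate}\label{sec:limits}

\subsection{A system that no feedback stabilizes}

\begin{thm}\label{thm:counter}
Let $\bar u>0$, and let $S,S'$ be sets of outcomes with at least two elements each, neither containing the other. There are a system satisfying Assumptions~\ref{ass:diag}--\ref{ass:conn}, with $H$ bounded and every $S_n$ equal to $S$ or $S'$, and a target $\bar n$, with the following property. For $\rho_0=\proj n$ and every strategy,
\[
\EE\,x_{\bar n}(\rho_k)\le2^{-|n|}\qquad\text{for all }k,
\]
where $|n|$ is the distance from $n$ to $\bar n$ in $G^H$.
\end{thm}

The choice $S=\{1,3\}$, $S'=\{2,3\}$ gives a counterexample with three outcomes.

\begin{proof}
Since $H$ can be rescaled, it is enough to treat one value of $\bar u$. Let $H$ be the adjacency operator of the $5$-regular tree with root $\bar n$. Label the outcomes so that $1\in S\setminus S'$ and $2\in S'\setminus S$. We will choose $q>0$ and distinct numbers $q_n\in(0,q)$. If $|n|$ is even, $p_n$ gives mass $1-q_n$ to outcome $1$ and is uniform on the rest of $S$. If $|n|$ is odd, $p_n$ gives mass $1-q_n$ to outcome $2$ and is uniform on the rest of $S'$. Take $c_{\mu,n}=\sqrt{p_{\mu,n}}$. Each vertex has $20$ vertices at distance two. Using $21$ colors, each attached to its own subinterval of $(0,q)$, we can arrange that $|q_n-q_l|\ge\gamma>0$ whenever $n,l$ are at distance two.

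Let $f_n=2^{-|n|}$. Then $\sum_{n\text{ adjacent to }l}f_n\le4f_l$ for every $l$. For a vector $\psi$, not necessarily normalized, write $x_n=|\psi_n|^2$ and set
\begin{gather*}
F=\sum_nf_nx_n,\qquad\nu=\min\Big(\sum_{|n|\text{ even}}f_nx_n,\ \sum_{|n|\text{ odd}}f_nx_n\Big),\\
\Gamma={\sum}'f_n\sqrt{x_nx_l},\qquad\Psi={\sum}'f_n\frac{x_nx_l}{x_n+x_l},\qquad\Theta={\sum}'f_n\frac{x_n^2x_l^2}{(x_n+x_l)^3}.
\end{gather*}
Here $\sum'$ runs over ordered pairs $(n,l)$ at distance two, and $0/0=0$. These functions are homogeneous of degree two in $\psi$. Let $|u|\le1$ and $\psi'=U_u\psi$. Functions written without an argument are evaluated at $\psi$, and $C$ denotes absolute constants.

\emph{Effect of the control.} The operator $H$ is bounded for the norm $\sqrt F$, so
\[
x_n'-x_n=2u\im\big(\bar\psi_n(H\psi)_n\big)+u^2\Big(|(H\psi)_n|^2-\re\big(\bar\psi_n(H^2\psi)_n\big)\Big)+r_n,
\]
with $\sum f_n|r_n|\le C|u|^3F$. Since $H$ exchanges the parities, $\sum f_n|\psi_n||(H\psi)_n|\le C\sqrt{\nu F}$. Multiply the coefficient of $u^2$ by $f_n$ and sum over $n$. The diagonal terms contribute at most $4F-5F$, and the others at most $C\Gamma$. Also, $xy/(x+y)$ is $1$-Lipschitz in each variable. We obtain
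\begin{align*}
F(\psi')-F&\le C|u|\sqrt{\nu F}-u^2F+Cu^2\Gamma+C|u|^3F,\\
\Psi(\psi')-\Psi&\le C\sum_nf_n|x_n'-x_n|\le C|u|\sqrt{\nu F}+Cu^2F,\\
\nu(\psi')&\le2\nu+Cu^2F.
\end{align*}
For $0<\epsilon\le1$, the inequality $t\le\epsilon+\epsilon^{-3}t^4$ with $t=\sqrt{xy}/(x+y)$ gives
\[
\Gamma\le\Gamma(\psi')+C|u|F\le C(\epsilon+|u|)F+\epsilon^{-3}\Theta(\psi').
\]

\emph{Effect of the measurement.} We have $\sum_\mu F(M_\mu\psi')=F(\psi')$. Outcomes $1$ and $2$ annihilate one parity, and the others have total probability at most $q$ at each vertex. So $\sum_\mu\nu(M_\mu\psi')\le q\,\nu(\psi')$. For $x,y>0$ with $x+y=1$, a variance computation gives
\[
xy-\sum_\mu\frac{p_{\mu,n}x\;p_{\mu,l}y}{p_{\mu,n}x+p_{\mu,l}y}
=\sum_\mu\frac{x^2y^2(p_{\mu,n}-p_{\mu,l})^2}{p_{\mu,n}x+p_{\mu,l}y},
\]
which is at least $\gamma^2x^2y^2$ when $n,l$ are at distance two. By homogeneity,
$\sum_\mu\Psi(M_\mu\psi')\le\Psi(\psi')-\gamma^2\Theta(\psi')$.

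\emph{A supermartingale.} Let $V=F+\epsilon\Psi+A\nu$ with $A>0$. Adding the estimates gives, for an absolute constant $C_0$,
\begin{align*}
\sum_\mu V(M_\mu\psi')-V\le{}&C_0|u|\sqrt{\nu F}-\big(1-C_0(\epsilon+|u|+Aq)\big)u^2F\\
&-A(1-2q)\nu+\big(C_0u^2\epsilon^{-3}-\epsilon\gamma^2\big)\Theta(\psi').
\end{align*}
Take $A=C_0^2$. Next take $\epsilon$ and $q\le\frac14$ with $C_0(\epsilon+Aq)\le\frac14$, and choose the $q_n$, which fixes $\gamma$. Finally take $\bar u\le1$ with $C_0\bar u\le\frac14$ and $C_0\bar u^2\le\epsilon^4\gamma^2$. Since $C_0|u|\sqrt{\nu F}\le\frac12u^2F+\frac12A\nu$, the right side is nonpositive for all $|u|\le\bar u$.

From $\rho_0=\proj n$ the state stays pure. By homogeneity, $V$ evaluated after each measurement is a supermartingale under every strategy. It starts at $f_n$ and dominates $x_{\bar n}$. Hence $\EE x_{\bar n}(\rho_k)=\EE x_{\bar n}(\rho_{k+\half})\le f_n$.
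\end{proof}

By Assumption~\ref{ass:dist}, a singleton equals $S_n$ for at most one $n$. Theorems~\ref{thm:main} and~\ref{thm:counter} thus give an exact criterion.

\begin{cor}
Let $\mathfrak S$ be a family of nonempty subsets of $\{1,\dots,m\}$ and let $\bar u>0$. The following are equivalent.
\begin{itemize}
\item In every system satisfying Assumptions~\ref{ass:diag}--\ref{ass:conn} with all $S_n\in\mathfrak S$, each pointer state is reached asymptotically, almost surely and from every initial state, under some feedback bounded by $\bar u$.
\item The members of $\mathfrak S$ with at least two elements are totally ordered by inclusion.
\end{itemize}
\end{cor}

\subsection{The best possible Lyapunov exponent}

The exponents $D_l$ govern the open-loop collapse~\cite{BB}. We now show that control cannot improve on $D_*$.

\begin{thm}\label{thm:rate}
Assume that $\rho_0$ and all the $M_\mu$ are injective. Assume also that $U_u\ket{\bar n}$ is not a multiple of $\ket{\bar n}$ for $0<|u|\le\bar u$, which holds if $\bar u$ is small enough. Then every strategy satisfies
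\[
\limsup_{k\to\infty}\frac1k\log\big(1-x_{\bar n}(\rho_k)\big)\ge-D_*\qquad\text{almost surely.}
\]
In particular, equality holds for the feedback~\eqref{eq:K}.
\end{thm}

\begin{proof}
Fix $l\neq\bar n$. It suffices to show that the event $\Omega_l$ on which the $\limsup$ is less than $-D_l$ has probability zero. On $\Omega_l$ there is a random $\gamma>D_l/2$ such that $1-x_{\bar n}(\rho_k)=O(e^{-2\gamma k})$. The same bound holds for $\rho_{k+\half}$ by~\eqref{eq:bayes}, because $p_\mu(\rho_k)\to p_{\mu,\bar n}>0$. Let $R=I-\proj{\bar n}$. Since $v_{\bar n}>0$, the hypothesis on $\bar u$ gives $\|RU_u\ket{\bar n}\|\ge c|u|$ on $[-\bar u,\bar u]$ for some $c>0$. Hence
\[
c|u_k|\sqrt{x_{\bar n}(\rho_{k+\half})}\le\sqrt{1-x_{\bar n}(\rho_{k+1})}+\sqrt{1-x_{\bar n}(\rho_{k+\half})},
\]
and $u_k=O(e^{-\gamma k})$ on $\Omega_l$. Set $G_k=\prod_{t<k}\big(p_{\mu_t,l}/p_{\mu_t}(\rho_t)\big)^{1/2}$. By Theorem~\ref{thm:open}, $G_k=e^{-kD_l/2+o(k)}$ almost surely on $\Omega_l$. Therefore
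\[
\varepsilon_r:=G_r\sum_{k\ge r}\frac{|u_k|}{G_{k+1}}\longrightarrow0\qquad\text{on }\Omega_l\text{ as }r\to\infty.
\]

Fix $r$. The operator $\rho_r$ is injective, so $\rho_r^{1/2}$ has dense range. In this range choose a unit vector $\phi_r$, depending on $\mu_0,\dots,\mu_{r-1}$, with $|\langle l|\phi_r\rangle|\ge\frac12$. For $k\ge r$ put
\[
\phi_{k+1}=U_{u_k}M_{\mu_k}\phi_k\big/\sqrt{p_{\mu_k}(\rho_k)} .
\]
Then $\|\phi_k\|^2$ is a martingale with mean $1$. By Doob's inequality, $Z_r=\sup_{k\ge r}\|\phi_k\|$ satisfies $\PP(Z_r>A)\le A^{-2}$ for all $A>0$. Moreover $\proj{\phi_k}\le C_r\rho_k$ with $C_r$ independent of $k$, so $|\langle l|\phi_k\rangle|/G_k\to0$ on $\Omega_l$. Applying $\bra lU_{-u_k}$ to the recursion gives
\[
\frac{|\langle l|\phi_k\rangle|}{G_k}\le\frac{|\langle l|\phi_{k+1}\rangle|}{G_{k+1}}+\|H\ket l\|\,Z_r\,\frac{|u_k|}{G_{k+1}} .
\]
Summing over $k\ge r$ yields $\frac12\le\|H\ket l\|\,Z_r\,\varepsilon_r$ on $\Omega_l$. Thus $Z_r\to\infty$ on $\Omega_l$, and Fatou's lemma gives $\PP(\Omega_l)\le A^{-2}$ for every $A$.
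\end{proof}

\section{The photon box without truncation}\label{sec:box}

Take $\NN=\{0,1,2,\dots\}$, with annihilation operator $\mathbf a$ and number operator $\mathbf N=\mathbf a^\dag\mathbf a$. The model of~\cite{Dots,SMR2} is
\[
M_g=\cos(\phi_0+\theta\mathbf N),\qquad M_e=\sin(\phi_0+\theta\mathbf N),\qquad H=\ii(\mathbf a^\dag-\mathbf a).
\]
As in the simulations of~\cite{ARM}, let $\theta/\pi$ be irrational and $\phi_0=\frac\pi4-\bar n\theta$. Then $2\phi_0+r\theta\notin\pi\mathbb Z$ for all integers $r$. It follows that Assumption~\ref{ass:dist} holds and that $M_g,M_e$ are injective. Since $m=2$, Theorem~\ref{thm:main} applies, for example with every vertex directed towards $\bar n$.

For this system there is a simpler law. We have $v_n=2n+1$, and $w$ is the walk on the network where the edge $\{n,n+1\}$ has conductance $n+1$. This walk is recurrent, so every vertex can be made diffusive. The number $g_n$ is $v_n$ times the effective resistance between $n$ and $\bar n$~\cite[Ch.~2]{LP}:
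\[
g_n=(2n+1)\,\Big|\sum_{r=1}^n\frac1r-\sum_{r=1}^{\bar n}\frac1r\Big|=O(n\log n).
\]
So~\eqref{eq:lambda} holds with $\lambda_n$ a small multiple of $(n+1)^{-5/2}$. In~\eqref{eq:seederr} we have $\varepsilon\le\eta^2\big(1+\frac12\|H^2\ket n\|\big)\le C\eta^2(n+1)$. When $\eta\sqrt{n+1}\le1$, the bound~\eqref{eq:seederr} is therefore at most $C'v_n\eta^3\sqrt{n+1}$, and~\eqref{eq:seed} holds if $\eta$ is a small multiple of $(n+1)^{-3}$. This proves the following statement.

\begin{cor}
For every sufficiently small $c>0$, depending on $\bar n$, the feedback
\[
K(\rho)=\begin{cases}
c\,(n+1)^{-3}&\text{if }\bra n\rho\ket n\ge1-c^4(n+1)^{-12}\text{ for some }n\neq\bar n,\\
0&\text{otherwise}
\end{cases}
\]
makes $\rho_k$ converge almost surely to $\proj{\bar n}$ in trace norm, for every $\rho_0\in\DD$.
\end{cor}

No energy bound on $\rho_0$ is required. On the other hand, the angles $n\theta$ are dense modulo $\pi$, so $D_*=0$. Moreover $U_u$ has no eigenvector for $u\ne0$. By Theorem~\ref{thm:rate}, from an injective initial state such as a thermal state, no bounded strategy converges exponentially fast with positive probability. The exponential convergence of truncated models therefore has no counterpart in the full model.

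\section{Concluding remarks}

We close with the limits of these results.
\begin{itemize}
\item The feedback~\eqref{eq:K} is not the one-step maximization of~\cite{ARM}. At directed vertices the Lyapunov function increases on average only over a seed and its burst. We prove nothing new about the maximizing law itself.
\item We give no bound on the duration of the transient, which may be very long. At directed vertices the admissible size of $\eta_n$ comes from a compactness argument.
\item The nesting criterion is exact for families of outcome sets. For one given system, a proper routing is sufficient, and we do not know whether it is necessary.
\item The proof of Lemma~\ref{lem:burst} uses perfect detection. It would be useful to know which transient graphs remain stabilizable in the presence of detection errors.
\end{itemize}

\appendix
\section{Appendix}

\begin{lem}\label{lem:app}
Let $S_j\subset S_n$, and let $\mu_0,\mu_1,\dots$ be independent with law $p_j$. For $z\in\ell^2(\NN)$ with $z_j\neq0$, set $z_l^{(k)}=z_l\prod_{t<k}c_{\mu_t,l}/c_{\mu_t,n}$. Then, almost surely,
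\[
\sum_{l\neq j}|z_l^{(k)}|^2\big/|z_j^{(k)}|^2\longrightarrow0,
\]
and $\arg z_j^{(k)}$ returns infinitely often to every neighborhood of $\arg z_j$.
\end{lem}

\begin{proof}
The $l$-th term of the sum is $|z_l/z_j|^2\prod_{t<k}p_{\mu_t,l}/p_{\mu_t,j}$. It is a nonnegative supermartingale, and it tends to $0$ by the strong law of large numbers because $p_l\neq p_j$. The sum is also a nonnegative supermartingale, so it converges. By Fatou's lemma, the mean of its limit is at most $\sum_{l\notin L}|z_l/z_j|^2$ for every finite set $L$. Hence the limit is $0$.

For the second claim, consider the map on $S_j^{\mathbb N}\times(\mathbb R/2\pi\mathbb Z)$ that shifts the sequence and adds $\arg(c_{\mu_0,j}/c_{\mu_0,n})$ to the angle. It preserves the product of the law of the outcomes with the uniform measure. Apply Poincar\'e's recurrence theorem to $S_j^{\mathbb N}\times I$, where $I$ is an arc of length $\epsilon$. It shows that, almost surely, the accumulated angle is within $\epsilon$ of $0$ infinitely often.
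\end{proof}

\end{document}
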